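# Exact solutions of the nonlinear diffusion equation of degree four and higher: reduction to travelling waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t-u_{xx}+P(u)=0$, where $P$ is a polynomial of degree at least four, without assuming a travelling-wave form or any ansatz. Every finite-valued solution is shown to be a travelling wave, for all quintics and for generic $P$ of every other such degree. For generic $P$ of degree other than five, the same holds for every solution built by successive quadratures and first-order equations. For every $P$ of even degree it holds for all algebraic functions of exponentials. For generic $P$, and for even degree, the moving waves that remain are listed.

---

Explicit solutions of nonintegrable equations are usually found by a direct method. One may substitute a nonlinear transformation, such as a truncated Painlevé expansion [1], or impose a first-order equation that is solved by a quadrature [2]. Yang, Liu and Yang [3] used both devices on
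$$u_t-u_{xx}+P(u)=0 \tag{1}$$
and obtained travelling waves for particular polynomials of degrees 2, 4 and 5. Related fronts appear in [4,5] and, recently, in [6]. A direct method cannot tell whether it has missed other exact solutions.

Earlier work on this question is of two kinds. The first kind assumes $u=u(x-ct)$ and studies the resulting ordinary differential equation. Gasull and Giacomini [7] determined the algebraic fronts of Fisher's equation. Demina [8] described the invariant algebraic curves of Liénard equations of any degree by Puiseux series. Eremenko [9] and Conte and Ng [10] found all meromorphic travelling waves of other equations by Nevanlinna theory.

The second kind keeps both variables but prescribes the form of the solution, through a truncation [11], a nonclassical symmetry [12] or a special substitution [13]. For cubic $P$ this gives solutions that are not travelling waves. If $P=2(u-e_1)(u-e_2)(u-e_3)$ and $e_1+e_2+e_3=0$, then (1) has the two-front solution [14]
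$$u=\partial_x\log\sum_{j=1}^3 C_j\,e^{e_jx+3e_j^2t}. \tag{2}$$
For higher degree, as far as I know, the existence of such solutions has been examined only one ansatz at a time.

This paper assumes neither a travelling wave nor an ansatz. Let $n=\deg P\ge4$, $m=(n+1)/2$ and $\beta=1/(m-1)$. After a complex affine change of $u$,
$$P=mu^n+(n-1)b\,u^{n-2}+\cdots,\qquad Y(u):=\Big(2\int P\,du\Big)^{1/2}=u^m(1+bu^{-2}+\cdots). \tag{3}$$
Let $\rho$ be the coefficient of $u^{-1}$ in $Y$; it is zero for even $n$. The condition $b\ne0$ says that $\sum(u_j-\bar u)^2\neq0$, where the $u_j$ are the roots of $P$ and $\bar u$ is their mean. It holds whenever the roots are real and not all equal.

Three classes of solutions are considered.

- **Class F (finite-valued).** Here $u$ is algebraic over the field of meromorphic functions on $\mathbb C^2$. This includes every truncated expansion $\sum u_jf^{j/N}$ with meromorphic $u_j$ and $f$.
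- **Class Q (quadratures).** Here $u$ lies in the last field of a chain $\mathbb C=L_0\subset\dots\subset L_r$ of fields of meromorphic germs. Each field is closed under $\partial_x,\partial_t$ and has transcendence degree at most one over the previous field. A step may adjoin an algebraic function, an integral, an exponential, an elliptic function of an earlier element, or a solution of a pair of Riccati equations. Thus Q contains all Liouvillian functions, and any finite iteration of the method of [3].
- **Class E (exponential).** Here $u$ is algebraic over finitely many exponentials $e^{kx+\omega t}$. This is a subclass of both F and Q.

A *travelling wave* means a function of one linear combination of $x$ and $t$. Stationary and spatially constant solutions are included.

**Theorem 1.** *A solution of (1) is a travelling wave in each of the following cases:*

*(a) $n\ne5$, $(b,\rho)\neq(0,0)$, and $u$ is of class F or Q;*

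*(b) $n=5$, $P$ is arbitrary, and $u$ is of class F.*

*If moreover $b\ne0$ and $u_xu_t\not\equiv0$, then $n$ is odd, and there are a polynomial $q$ and a constant $c\neq 0$ with*
$$P=q\,(q'+c),\qquad \int\frac{du}{q(u)}=x-ct. \tag{4}$$

**Theorem 2.** *Every solution of class E is a travelling wave, except possibly when $n\ge7$ is odd, $b=0$, and $P=q(q'+c)$ for a polynomial $q$ and some $c\ne0$. If $n$ is even and $u_xu_t\not\equiv0$, then for some $\lambda\neq0$*
$$P=mu^n-m\lambda^2u,\qquad u=\Big(\lambda^{-1}+Ce^{(m-1)\lambda(x-ct)}\Big)^{-\beta},\qquad c=(m+1)\lambda. \tag{5}$$

By (2), both theorems fail for $n=3$. The waves (4) and (5) are known [2,4,7]. What is new is that the partial differential equation has nothing else in these classes.

Section 1 computes the expansion at a pole. Section 2 shows that constant pole speeds force a travelling wave. Section 3 treats the quintic. Section 4 contains an auxiliary result on algebraic waves, and Section 5 proves Theorem 2. Throughout, we may assume $u_x\not\equiv0$.

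---

**1.** We first describe $u$ near a singularity. The expansion is that of [1], and the compatibility condition is analogous to the resonance conditions of [15].

For class F, let $X\to\mathbb C^2$ be the normal finite covering on which $u$ is meromorphic. A *place* is an irreducible curve of $X$.

For class Q, take the least $i$ such that $u$ is algebraic over $L_i$, and let $L$ be an algebraic closure of $L_{i-1}$. Then $K=L(u,u_x,u_t)$ is a function field of one variable over $L$, closed under both derivatives. A *place* is a place of $K/L$.

Every place is of one of three types. Below, $\mathcal R$ is a coefficient field with a derivation $\delta$, which acts on series term by term.

- **I.** Functions expand in $\mathcal R((\xi^{1/e}))$, with $\partial_x=\partial_\xi$ and $\partial_t=\delta-c\,\partial_\xi$. We call $c\in\mathcal R$ the *speed*.
- **II.** Functions expand in $\mathcal R((\tau^{1/e}))$, with $\partial_t=\partial_\tau$ and $\partial_x=\delta$.
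- **III.** Neither derivative lowers the order at the place.

In class F, a curve projects either to $x=\psi(t)$ or to $t=t_0$. The first case is type I, with $\xi=x-\psi(t)$ and $c=\psi'$. The second is type II.

In class Q, the completion is $L((s))$. Suppose that $\partial_xs$ has order $1-e\le0$. Comparison of leading terms shows that $\partial_x$ maps $sL[[s]]$ bijectively onto $s^{1-e}L[[s]]$. Hence there is a $\xi$ of order $e$ with $\partial_x\xi=1$, and $\mathcal R=\ker\partial_x$ is a coefficient field. Since the derivatives commute, $\partial_t$ preserves $\mathcal R$ and $\partial_t\xi\in\mathcal R$. This is type I. If only $\partial_t$ lowers the order, we exchange $x$ and $t$. Then $\partial_x\tau$ lies in $\mathcal R$ and has positive order, so it is zero. This is type II.

*Where $u$ is finite, all its derivatives are finite.* This is clear for type III. For types I and II, the lowest noninteger power in $u$ would produce an uncancelled term in $u_{\xi\xi}$ or $u_\tau$. So $u$ is an ordinary power series.

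*Every pole of $u$ is of type I.* At a pole of type III, nothing could cancel $P(u)$. At a pole of type II we have $u\sim A\tau^{-1/(n-1)}$ with $A\in\mathbb C$, and $P'(u)\sim n/((n-1)\tau)$. The linearized equation then gives $u_x$ the order $-n/(n-1)$. This is impossible, since $u_x=\delta u$ is no more singular than $u$.

At a pole of type I, put $y=u_x$ and $w=\delta u=u_t+cu_x$. Then
$$u_{\xi\xi}+cu_\xi=P(u)+w. \tag{6}$$
The leading balance is $u\sim A\xi^{-\beta}$ with $A^{n-1}=\beta^2$. Thus $A$ is constant, $w=o(u)$ and $y\sim\epsilon u^m$ with $\epsilon=\pm1$. For even $n$ we choose $u^{1/2}$ so that $\epsilon=1$.

Regard $y$ and $w$ as Puiseux series in $1/u$. Then (6) becomes $yy'+cy=P+w$. Adding a term $u^j$ to $y$ changes $yy'$ by $\epsilon(m+j)u^{m+j-1}$ at leading order. So the terms of $y$ with $j\ge2-m$ do not depend on $w$, and
$$y=\epsilon Y-\frac{cu}{m+1}+O(u^{-1/2}).$$
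Apply $\delta$ at fixed $u$ to $\xi=\int du/y$. This gives
$$w=y\int\frac{\delta y}{y^2}\,du=\frac{\epsilon\,\delta c}{2(m^2-1)}\,u^{2-m}+O(u^{1/2-m}). \tag{7}$$
With this bound, $w$ does not affect $y$ down to the power $u^{-1}$. Substitution yields
$$y=\epsilon Y-c\Big(\frac{u}{m+1}+\frac{2b}{m^2-1}\,u^{-1}\Big)+\frac{\epsilon mc^2}{2(m+1)^2}\,u^{2-m}+o(u^{-1}). \tag{8}$$
Since $yy'-P$ is a derivative, $cy-w$ has no term in $u^{-1}$. Therefore every pole satisfies
$$c\,\big((m^2-1)\epsilon\rho-2bc\big)=0\qquad(n\ne5), \tag{9}$$
$$\delta c=\tfrac32c^3-4\epsilon bc^2+16\rho c\qquad(n=5). \tag{10}$$

Suppose now that $c\in\mathbb C$. Then both $u_x$ and $w$ satisfy
$$\phi_{\xi\xi}+c\phi_\xi-P'(u)\phi=\delta\phi,$$
whose leading exponents are $-1-\beta$ and $2+\beta$. Because $w=o(u)$, only the second is possible for $w$. Introduce the Wronskian
$$J=u_xu_{xt}-u_tu_{xx}=u_xw_x-wu_{xx}.$$
The linear equation gives $J_x+cJ=u_x\,\delta w-ww_x$. Hence, at every pole of constant speed $c$,
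$$w=O(\xi^{2+\beta}),\qquad J=O(1),\qquad J_x+cJ=O(\xi). \tag{11}$$

---

**2.** In this section the speeds of all poles are assumed to lie in a finite subset of $\mathbb C$. By (9), this holds in case (a) of Theorem 1.

We define *thin* sets of poles. A finite union of thin sets will be thin, and two further properties will hold.

- **(T1)** The set of all poles of $u$ is not thin.
- **(T2)** Let $\Phi\not\equiv0$ be a polynomial in $u$ and its derivatives, with constant coefficients. If $\Phi$ is finite outside a thin set of poles, then the poles of $u$ at which $\Phi$ vanishes form a thin set.

In class Q, only the empty set is called thin. Property (T1) holds because $u\notin L$. Property (T2) holds because an element of $K$ without poles belongs to $L$.

The same definition serves when $u$ is algebraic over $\mathbb C(x,t)$, with $L=\overline{\mathbb C(t)}$. The places over $x=\infty$ are then of type III, so every pole comes from a polar curve on $X$.

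For the other solutions of class F we use Nevanlinna theory on $X$, in the way that [9] uses it on $\mathbb C$. Write $T=\mathfrak m+N$ for the characteristic, proximity and counting functions. We need the first main theorem and the lemma on logarithmic derivatives for finite coverings [16,17]. The latter says that for meromorphic $f\not\equiv0$ on $X$,
$$\mathfrak m(r,f_x/f)+\mathfrak m(r,f_t/f)=O\big(\log^+T(r,f)+\log r\big)$$
for $r$ outside a set of finite measure.

Let $S(r)$ denote any quantity that is $o(T(r,u))$ outside such a set. Since $u$ is transcendental, $\log r=S(r)$. Call a set of poles thin if its counting function is $S(r)$.

By Section 1, each derivative of $u$ has poles only at those of $u$, with bounded multiplicities. By induction its characteristic is $O(T(r,u))$ outside a set of finite measure, so the lemma applies to it with error $S(r)$. Equation (1) gives
$$|u|^{n-1}\le C\big(1+|u_{xx}/u|+|u_t/u|\big),$$
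and hence $\mathfrak m(r,u)=S(r)$, as in Clunie's lemma. This proves (T1). It also gives $\mathfrak m(r,\Phi)=S(r)$ for every $\Phi$ as in (T2). If $\Phi$ is finite outside a thin set, then $T(r,\Phi)=S(r)$, and (T2) follows from the first main theorem.

We now show that $J\equiv0$. Suppose not. Choose a speed $c$ whose set of poles $\Pi$ is not thin.

By (11), $J_x+cJ$ is finite at every pole and vanishes on $\Pi$. By (T2) it is identically zero. At a pole of speed $\tilde c\ne c$, (11) then gives $(\tilde c-c)J=O(\xi)$, so $J$ vanishes there. Applying (T2) to $J$ shows that the poles outside $\Pi$ form a thin set.

Consequently $u_t+cu_x$ is finite outside a thin set, and by (11) it vanishes on $\Pi$. So it is identically zero. But then $J\equiv0$, a contradiction.

Thus $J\equiv0$. At any pole, $w/u_x$ is therefore independent of $\xi$. It has positive order, so it is zero. We conclude that
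$$u_t+cu_x\equiv0,$$
which proves Theorem 1(a).

Finally let $b\ne0$ and $c\ne0$. All poles now have speed $c$. Equation (9), or equation (10) with $\delta c=0$, shows that $n$ is odd and determines $\epsilon$. By (8) there is one polynomial $q$ such that $u_x-q(u)$ vanishes at every pole. By (T1) and (T2), $u_x=q(u)$. Substitution into (1) gives (4).

---

**3.** For the quintic, (10) allows a pole to accelerate. We show that this cannot happen in class F. The idea is that an accelerating pole reaches infinite speed at a finite point, where rescaling produces an impossible algebraic solution.

Let $f(c)$ be the right side of (10), and suppose that $c$ is not constant on some polar curve. Along this curve, $dt=dc/f(c)$ and $dx=c\,dc/f(c)$. Both integrals converge at $c=\infty$. The projection of the curve is a closed analytic subset of $\mathbb C^2$, so it contains the continuation to $c=\infty$. After a translation, it contains a germ
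$$x=\psi(t)=\zeta_0t^{1/2}+O(t),\qquad \zeta_0^2=-\tfrac43 .$$

Near the origin, $u$ satisfies a polynomial equation $F(x,t,u)=0$ with holomorphic coefficients, obtained from its minimal polynomial by clearing denominators. Let $\mathcal R$ be the field of Puiseux series in $t$, and put $\xi=x-\psi(t)$. All roots of $F$ solve (1), and one of them has a pole at $\xi=0$:
$$u=\sum_{j\ge0}u_j\xi^{j-1/2},\qquad u_j\in\mathcal R,\qquad u_0^4=\tfrac14 .$$
By (6), $(j+1)(j-3)u_j$ is a linear combination, with constant coefficients, of the following terms:

- $cu_{j-1}$ and $\delta u_{j-2}$;
- products of five earlier coefficients whose indices add up to $j$;
- shorter products whose indices add up to less than $j$.

Let $\gamma=\max(\frac12,-\frac13\operatorname{ord}_tu_3)$. The speed $c$ has order $-\frac12$, and $\delta$ lowers orders by at most one. By induction, $\operatorname{ord}_tu_j\ge-\gamma j$.

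Put $\xi=t^\gamma\eta$. As $t\to0$, the series $t^{\gamma/2}u$ tends coefficientwise to
$$\Phi(\eta)=\sum_j\Phi_j\eta^{j-1/2},\qquad \Phi_0=u_0 .$$
The terms of lowest order in $t$ of $F(\psi+t^\gamma\eta,\,t,\,t^{-\gamma/2}\Phi)$ form a nonzero polynomial in $\eta$ and $\Phi$. Hence $\Phi$ is algebraic.

Suppose that $\gamma>\frac12$. Then $\Phi''=3\Phi^5$ and $\Phi_3\ne0$. Thus $\Phi'^2=\Phi^6+H$, and $H\ne0$, because $H=0$ would give $\Phi=\Phi_0\eta^{-1/2}$. But then $d\eta=d\Phi/\sqrt{\Phi^6+H}$ is a nonzero holomorphic differential on the compact Riemann surface of $\Phi$. Such a differential is not exact.

So $\gamma=\frac12$. In the variable $\zeta=\zeta_0+\eta$, the limit equation is
$$\Phi''+\tfrac12\zeta\Phi'+\tfrac14\Phi=3\Phi^5, \tag{12}$$
and $\Phi$ has a pole at $\zeta_0$. Apply Section 1 to the solution $t^{-1/4}\Phi(x/\sqrt t)$ of $u_t=u_{xx}-3u^5$.

Where $\Phi$ is finite it is unbranched, and its zeros are simple by uniqueness for (12). By (10), its poles lie over $0$ and $\pm\zeta_0$ only. At a pole the recursion for $u_j$ admits only integer $j$. Hence $\Phi^2$ has no finite branch point. It is a rational function whose finite poles are simple and whose finite zeros are double.

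At infinity let $\Phi\sim A\zeta^d$. Equation (12) excludes $d>0$. If $d=0$, then $12A^4=1$, and a next term $\zeta^{-j}$ would require $-j/2+1/4=5/4$. This is impossible for $j>0$, so $\Phi$ would be constant. If $d<0$, then $d=-\frac12$.

Write therefore $\Phi=\zeta^{-1/2}\sum_{j\ge0}\phi_j\zeta^{-j}$. Equation (12) expresses $j\phi_j$ through products whose indices add up to $j-2$. So $\phi_j=0$ for odd $j$, and $\Phi^2$ is an odd function. It has poles at both points $\pm\zeta_0$. It has odd order at $0$, so $0$ is also a pole. Thus
$$\Phi^2=\frac{B(\zeta)}{\zeta(\zeta^2-\zeta_0^2)},$$
where $B$ is an even quadratic polynomial with $B(0)\neq0$ and with a double root. No such polynomial exists.

Every speed is therefore constant, and so is a root of one of the two cubics in (10). Section 2 now applies, and the proof of Theorem 1 is complete.

---

**4.** Theorem 2 needs the form of a nonconstant wave of speed $c\ne0$ for which $y=u_x$ is algebraic over $\mathbb C(u)$. This step is auxiliary and uses Demina's method [8]. A short proof is included for completeness.

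Put $\lambda=c/(m+1)$. By Section 1, $y$ is finite wherever $u$ is finite, so the sum of its branches is a polynomial in $u$. At $u=\infty$ each branch solves $yy'+cy=P$ and has the expansion (8), with no term in $u^{-1}$. The only free coefficient is that of $u^{-m}$. Two branches with the same leading term therefore differ by $O(u^{-m})$.

Let $n$ be even. Write a branch as $A+B$, where $A$ contains the integer powers of $u$ and $B\sim u^m$ contains the half-odd powers. Then $A-B$ is also a branch, and
$$(AB)'+cB=0,\qquad AA'+BB'+cA=P. \tag{13}$$
The first equation gives $A=-cB^{-1}\int B\,du$. So the series $A$ of different branches differ by $O(u^{1-2m})=O(u^{-n})$. Their sum is a polynomial, and hence $A=-\lambda u+O(u^{-n})$.

It follows that $B'/B=-(c+A')/A=m/u+O(u^{-n-2})$. Thus $B^2=u^{n+1}+O(1)$, and the second equation in (13) gives $P=mu^n-m\lambda^2u$. The function $W=(y+\lambda u)^2-u^{n+1}$ has no poles, so it is constant. Direct differentiation gives $W_x=-2m\lambda W$, so $W=0$. For even $n$ we have obtained
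$$P=mu^n-m\lambda^2u,\qquad (y+\lambda u)^2=u^{n+1}. \tag{14}$$

Let $n$ be odd, and let $q_0$ be the polynomial part of $Y$. Each branch has the form $q_\epsilon+r$, where $q_\epsilon=\epsilon q_0-\lambda u$ and $r=O(u^{-2})$ is a Laurent series. Integration of the equation shows that
$$q_\epsilon r+\tfrac12r^2+c\int r\,du$$
is a polynomial.

Let $S_\epsilon$ and $T_\epsilon$ be the sums of $r$ and of $r^2$ over the branches of sign $\epsilon$. Then $S_-=-S_+$. Sum the displayed expression over each sign, subtract, and keep the negative powers. The terms in $q_0$ cancel, leaving
$$\lambda uS_+-c\int S_+\,du=\tfrac14(T_+-T_-).$$

Suppose that the largest $r$ has exact order $u^{-j}$ with $j<m$. Branches of the same sign agree to this order, so $S_+\sim\kappa u^{-j}$ with $\kappa\neq0$. The left side is then asymptotic to $\kappa(\lambda+c/(j-1))u^{1-j}$, whose coefficient is nonzero. The right side is $O(u^{-2j})$, a contradiction.

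So every $r$ is $O(u^{-m})$. The polynomial $P-q_\epsilon(q_\epsilon'+c)$ is then $O(u^{-1})$, and hence zero. For odd $n$ we have obtained
$$P=q(q'+c)\quad\text{with } q \text{ a polynomial}. \tag{15}$$

---

**5.** Let $u$ be algebraic over $\mathbb C(e^\ell:\ell\in M)$, where $M$ is a finite-dimensional $\mathbb Q$-space of linear forms $\ell=kx+\omega t$. We expand $u$ as $x$ tends to infinity in two opposite directions and compare the results.

Let $G$ be the $\mathbb Q$-space spanned by the coefficients $k$, together with $\lambda$ if $P$ has the form (14). Choose $\theta\in\mathbb C$ such that $\nu(k)=\operatorname{Re}(\theta k)$ is injective on $G$. Let $\mathcal K$ be the algebraic closure of the field generated by all $e^{\omega t}$; its elements are finite-valued functions of $t$.

Consider series $\sum_{k\in G}A_k(t)e^{kx}$ with $A_k\in\mathcal K$, having finitely many terms below any bound on the order $\nu(k)$. They form an algebraically closed field, since it is complete, its value group is divisible, and its residue field is algebraically closed of characteristic zero. So $u$ has such an expansion. Derivatives do not lower the order, so (1) excludes terms of negative order:
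$$u=A_0(t)+\sum_{\nu(k)>0}A_k(t)e^{kx},\qquad A_0'=-P(A_0). \tag{16}$$

*The coefficient $A_0$ is constant.* Suppose not, and let $A_ke^{kx}$ be the first term after $A_0$. The linearized equation gives $A_k=CA_0'e^{k^2t}$ with $C\ne0$. Write $A_{2k}=BA_0'e^{4k^2t}$, so that $B\in\mathcal K$. The coefficient of $e^{2kx}$ in (1) gives
$$B'=-\tfrac12C^2e^{-2k^2t}\,\frac{d}{dt}P'(A_0).$$
Some continuation of $A_0$ blows up at a finite time $t_0$, where $P'(A_0)\sim n/((n-1)(t-t_0))$. Integration by parts shows that $B'$ has the residue $-C^2k^2e^{-2k^2t_0}\,n/(n-1)\ne0$ there. So $B$ contains a logarithm, which is impossible.

Thus $A_0=u_*$ is a root of $P$. Each $A_k$ now satisfies a linear equation with constant coefficients, forced by products of earlier coefficients. Since $t\notin\mathcal K$, induction shows that each $A_k$ is a finite sum of exponentials. Hence $u=u_*+\sum a_\ell e^\ell$, where
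$$\big(\omega-k^2+P'(u_*)\big)a_\ell=-\sum_{j\ge2}\frac{P^{(j)}(u_*)}{j!}\sum_{\ell_1+\dots+\ell_j=\ell}a_{\ell_1}\cdots a_{\ell_j}. \tag{17}$$
Call $\ell$ *resonant* if $a_\ell\neq0$ and $\omega=k^2-P'(u_*)$. By (17), every exponent that occurs is a sum of resonant ones.

*There are finitely many resonant exponents.* Let $d(A)$ be the largest $|\omega|$ in an exponential sum $A$. It suffices to prove $d(A_k)=O(\nu(k))$, because a resonant $|\omega|$ grows at least quadratically in $\nu(k)$. We adapt the usual proof of Eisenstein's theorem.

Let $F(u)=0$ be the minimal equation, with coefficients that are exponential sums of nonnegative order. Let $D(t)e^{k_1x}$ be the leading term of $F'(u)$, and put $\sigma=\nu(k_1)$. Write $u=u^0+v$, where $u^0$ collects the terms of order at most $\sigma+2$. Then $\sum G_jv^j=0$, where the $G_j$ are finite exponential sums of nonnegative order and $G_1$ begins with $De^{k_1x}$.

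For a coefficient $A_k$ of $v$, this equation expresses $DA_k$ through three kinds of terms:

- a coefficient of $G_0$;
- a coefficient of $G_1$ times an $A_{k'}$ with $\nu(k')\le\nu(k)-\eta$, where $\eta>0$ is fixed;
- a coefficient of $G_j$, $j\ge2$, times $j$ coefficients of $v$ whose orders add up to at most $\nu(k)+\sigma$.

Newton polygons add under multiplication, so $d(A_k)\le d(DA_k)+d(D)$. Induction now gives $d(A_k)\le C(\nu(k)-\sigma-1)$ for large $C$. Indeed, the three kinds of terms leave margins of at least $C$, $C\eta$ and $C$, which absorb the bounded contributions of $D$ and the $G_j$.

The resonant exponents therefore generate a rational polyhedral cone, which is pointed because $\nu>0$ on them. Let $M_\theta$ be its $\mathbb Q$-span. Splitting $F(u)=0$ according to the cosets of $M_\theta$ shows that $u$ is algebraic over $\mathbb C(e^\ell:\ell\in M_\theta)$.

Take an extreme ray of the cone, with lowest exponent $\ell$, which is resonant. Then $u_*$ together with the terms on this ray forms a nonconstant solution $\phi$ of (1). Choose a rational linear functional that is nonnegative on the cone and vanishes there only on this ray. Keep the terms of $F(u)=0$ on which it is least, and split them into cosets of $\mathbb Q\ell$. This shows that $\phi$ is algebraic over $\mathbb C(e^\ell)$.

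Thus $\phi$ is a wave of speed $-\omega/k$, with $\phi_x$ algebraic over $\mathbb C(\phi)$, and $k$ is the limit of $\phi_x/(\phi-u_*)$. The exponents $\ell$ of these waves span $M_\theta$. There are three cases.

*First case: $P$ has neither of the forms (14) and (15) with $c\ne0$.* By Section 4 all these waves are stationary. Then $M_\theta\subset\mathbb Cx$, and $u$ is stationary.

*Second case: $P$ has the form (15).* The hypothesis of Theorem 2 gives $n=5$ or $b\ne0$, so Theorem 1 applies.

*Third case: $n$ is even and $P=mu^n-m\lambda^2u$ with $\lambda\neq0$.* Fix the sign of $\lambda$ so that $\nu(\lambda)>0$. Put
$$\ell_\pm=\pm\lambda x-(m+1)\lambda^2t,\qquad \ell_0=\sqrt{-m}\;\lambda x,\qquad \ell_1=\sqrt{(n^2-1)/2}\;\lambda x .$$
A stationary wave has $k^2=P'(u_*)$. Its exponent is $\pm\ell_0$ if $u_*=0$, and $\pm\ell_1$ if $u_*\ne0$.

A moving wave lies on the curve (14) with parameter $\pm\lambda$. The slope of this curve is $\mp\lambda$ at $u_*=0$, and $\pm(m-1)\lambda$ at $u_*\ne0$. The corresponding exponents are $-\ell_\pm$ and $(m-1)\ell_\pm$.

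Only exponents with $\nu(k)>0$ occur. Therefore $M_\theta$ lies in one of the two $\mathbb Q$-planes
$$\langle\ell_-,\ell_0\rangle,\qquad\langle\ell_+,\ell_1\rangle .$$
The same argument with $-\theta$ shows that $M_{-\theta}$ lies in one of
$$\langle\ell_+,\ell_0\rangle,\qquad\langle\ell_-,\ell_1\rangle .$$
For even $n$, the number $(n^2-1)/2$ is half an odd integer, so it is not a rational square. Also $\sqrt{-m}$ is imaginary. Hence $\ell_+,\ell_-,\ell_0,\ell_1$ are linearly independent over $\mathbb Q$, and their exponentials are algebraically independent.

Each plane in the first pair shares exactly one of these four forms with each plane in the second pair. So $u$ is algebraic over a single exponential, and it is a travelling wave. If it is not stationary, (14) gives $u_x=u^m-\lambda u$ for a suitable sign of $\lambda$ and branch of $u^{1/2}$. One quadrature gives (5), and Theorem 2 is proved.

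---

To summarize, in degrees 4, 5 and 6 every solution of (1) that is algebraic in exponentials is a single travelling wave, whatever the coefficients of $P$. Both quartic equations solved in [3] become binomials after a shift of $u$, and (5) is their only solution of this class that depends on both variables. For every quintic, the reduction to travelling waves extends to all finite-valued solutions. For generic $P$ of every other degree $n\ge4$, it extends to both classes F and Q. When $b\ne0$, equations (9) and (10) leave at most one nonzero speed up to sign, or two if $n=5$.

Three cases are not settled here: classes F and Q when $n\ne5$ and $b=\rho=0$; class Q when $n=5$; and class E for the odd-degree family excluded in Theorem 2.
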